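# Local Symmetry by Renaming: A Short Proof of Symmetry Reduction for the Local Mu-Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local symmetry allows a process network to be verified by examining one node from each class of "balanced" nodes. The justification is a theorem of Namjoshi and Trefler: balanced nodes have bisimilar local state spaces, and so satisfy the same local mu-calculus formulas. This work proves the theorem by a single renaming of variables. Every transition relation of a local space is given by one formula over the variables of at most two nodes, and balance says that two neighborhood symmetries combine into a renaming of those variables. The local spaces are therefore isomorphic, and no theorem on preservation under bisimulation is needed. The same formula yields the results that relate local and global spaces. Two examples show that the form of balance used in the original proof, which is stronger than the printed definition, cannot be relaxed to that definition.

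## 1 Introduction

The state space of a process network grows exponentially with the number of nodes. Compositional methods avoid building it. They analyze each process in a *local* state space, whose transitions are the steps of that process and the interference of its neighbors. In a regular network many of these spaces look alike, and one would like to analyze only one of each kind.

Namjoshi and Trefler [11] justify this reduction for a local version of the mu-calculus. Their main theorem (Theorem 4 and Corollary 1 of [11]) says that balanced nodes have bisimilar local spaces and satisfy the same formulas. Their proof, the only one we know of, is a simulation argument with separate cases for process steps and for interference. For interference, it builds a matching pair of states, checks that the pair is consistent, and builds a successor. It then compares the successors on shared edges, on unshared edges, and on internal state. A preservation theorem for stuttering bisimulation leads from there to formulas.

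In this work, we replace that argument with one observation. A transition in the local space of a node $m$ involves only $m$ and the node $k$ that moves. The symmetries at $m$ and at $k$ need not extend to the whole network, but they do extend to this pair: *their union is a renaming of the variables of $m$ and $k$*. That renaming turns the formula defining the transitions at $m$ into the formula defining those at the balanced node. There are no cases, and no states have to be constructed.

We prove all three main results of [11], without assuming any of its lemmas and without restricting to finite-state processes:

- Balanced nodes have isomorphic, hence bisimilar, local spaces, and satisfy the same formulas (Theorem 1 and Corollary 1).
- The local space simulates the global one up to stuttering, so universal formulas pass from the first to the second (Theorem 2 and Corollary 3).
- Under outward-facing interaction, the two spaces agree on all formulas (Theorem 3 and Corollary 4).

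We define balance in the form in which the proof in [11] uses it. The definition printed there is slightly weaker, and Section 5 shows that the theorem is false if that wording is taken literally.

## 2 Preliminaries

**Processes and Networks.** The model is that of [11]. Each node $n$ of a network has a set $In(n)$ of edges that it may read and a set $Out(n)$ of edges that it may write. An edge may be connected to any number of nodes, and we identify it with the variable it carries.

Node $n$ runs a process $P_n=(V_n,I_n,T_n)$. The set $V_n$ consists of the edges of $n$ and of internal variables, which belong to no other process. The initial condition $I_n$ is a predicate on $V_n$, and the transition relation $T_n$ is a predicate on $V_n$ and a primed copy $V_n'$. We identify predicates with the sets they define. Distinct nodes are *neighbors* if they share a variable.

A *local state* of $n$ is a valuation of $V_n$. A *global state* $g$ is a valuation of $V=\bigcup_n V_n$, and $g[n]$ is its restriction to $V_n$. It is initial if $g[n]\in I_n$ for all $n$. A *$k$-step* of the network $P$ is a pair of global states satisfying $T_k\wedge\mathsf{unch}(V\setminus V_k)$, where $\mathsf{unch}(W)$ says that $x'=x$ for all $x\in W$.

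**Interference and Invariants.** Let $\theta$ assign to each node $n$ a set $\theta_n$ of its local states. For a node $m$, and for $k$ equal to $m$ or to a neighbor of $m$, put $X=V_k\setminus V_m$ and define

$$R_{m,k}\;=\;\bigl(\exists X,X' :\ \theta_m\wedge\theta_k\wedge T_k\wedge\mathsf{unch}(V_m\setminus V_k)\bigr).\tag{1}$$

This is a relation on the local states of $m$. For $k=m$ it is $\theta_m\wedge T_m$, the steps of $P_m$ from $\theta_m$. For a neighbor $k$ it is the interference relation of [11]. Indeed, a "joint state" of $m$ and $k$ is just a valuation of $V_m\cup V_k$. The body of (1) says that $P_k$ moves from a joint state satisfying both assertions, and the quantifier hides what $m$ cannot see.

The family $\theta$ is a *compositional invariant* if, for every $m$, the set $\theta_m$ contains $I_m$ and the targets of all the relations $R_{m,k}$.

**Renaming.** A *renaming* is a bijection between sets of variables that preserves their domains. It acts on states by moving the value of each variable to its image, and it acts on primed variables in the same way. The image of the set defined by a formula is obtained by renaming all variables of the formula, both free and bound.

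**Balance.** A *similarity* $(m,\beta,n)$ is a renaming $\beta:V_m\to V_n$ that maps $In(m)$ onto $In(n)$, $Out(m)$ onto $Out(n)$, and each internal variable to its counterpart. A *balance relation* is a set $B$ of similarities, closed under inverses, with the following property. For each $(m,\beta,n)\in B$ and each neighbor $k$ of $m$, there are a neighbor $l$ of $n$ and a triple $(k,\gamma,l)\in B$ such that

$$\beta\text{ and }\gamma\text{ agree on }V_m\cap V_k\text{ and map it onto }V_n\cap V_l.\tag{2}$$

We call such nodes $k$ and $l$ *partners* under $\beta$. We also count $m$ and $n$ as partners; for them, (2) holds with $\gamma=\beta$. Since (2) is symmetric and $B$ is closed under inverses, every neighbor of $n$ has a partner too.

The network *respects* $B$ if $\beta(I_m)=I_n$ and $\beta(T_m)=T_n$ for all $(m,\beta,n)\in B$. The family $\theta$ respects $B$ if $\beta(\theta_m)=\theta_n$ for all such triples. The same term applies to the sets of local states that interpret an atomic proposition.

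## 3 The Logic and Its State Spaces

### 3.1 Syntax and Semantics

The local mu-calculus [11] is Kozen's logic [8] with an until operator in place of the next-time operator:

$$\varphi::=p\mid Z\mid\neg\varphi\mid\varphi\wedge\varphi\mid\mathsf E[\varphi\,\mathsf U_a\,\varphi]\mid\mu Z.\varphi .$$

Here $p$ is a proposition, $a$ is a transition label other than the silent label $\tau$, and $Z$ occurs positively in the body of $\mu Z.\varphi$.

A formula denotes a set of states of a labeled transition system. A state satisfies $\mathsf E[\varphi\,\mathsf U_a\,\psi]$ if it starts a path labeled $\tau^*;a$ whose last state satisfies $\psi$ and whose other states satisfy $\varphi$. The remaining operators have their usual meaning. A formula is *universal* if its negation normal form uses only the dual of $\mathsf E[\,\mathsf U\,]$ as a modality.

### 3.2 Local and Global Spaces

Fix a compositional invariant $\theta$. The *local space* $H_m^\theta$ has states $\theta_m$ and initial states $I_m$. Its transitions with label $k$ are the pairs in $R_{m,k}$.

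The *global space* $G_m$ has the states and steps of $P$. A $k$-step is labeled $k$ if $k$ is $m$ or a neighbor of $m$, and is labeled $\tau$ otherwise. A proposition holds at $g$ if it holds at $g[m]$.

A formula $f(m)$ at node $m$ is a closed formula whose labels are $m$ and neighbors of $m$. Given $(m,\beta,n)\in B$, the corresponding formula $f(n)$ is obtained by replacing each label with a partner.

### 3.3 Simulation up to Stuttering

A relation between two spaces is a *stuttering simulation* (cf. [2,11]) if related states satisfy the same propositions and, whenever $s$ is related to $t$, each path from $s$ labeled $\tau^*;a$ is matched by a path from $t$ labeled $\tau^*;a$. Matching means that the two last states are related, and that each earlier state of one path is related to each earlier state of the other. The relation is a *stuttering bisimulation* if its inverse is also a stuttering simulation. Without $\tau$ transitions, these are the ordinary notions. We state conditions on initial states separately.

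## 4 Relating the State Spaces

All three results come from formula (1). Renaming its variables relates two local spaces. Supplying witnesses for its quantifier leads from the global space to a local one, and extracting witnesses leads back.

### 4.1 Isomorphism Between Local Spaces

**Theorem 1.** *Let the network $P$ and the compositional invariant $\theta$ respect a balance relation $B$, and let $(m,\beta,n)\in B$. Then $\beta$ maps the states and initial states of $H_m^\theta$ bijectively onto those of $H_n^\theta$, and*

$$\beta(R_{m,k})=R_{n,l}\quad\text{for all partners }k,l.$$

*In particular, the two spaces are bisimilar up to $\beta$.*

**Proof:** The first claim is the hypothesis that $\beta(\theta_m)=\theta_n$ and $\beta(I_m)=I_n$.

Let $k,l$ be partners, with witness $\gamma$. By (2), the bijections $\beta$ and $\gamma$ agree on $V_m\cap V_k$ and send it onto $V_n\cap V_l$. Hence $\beta$ sends $V_m\setminus V_k$ onto $V_n\setminus V_l$, and $\gamma$ sends $X=V_k\setminus V_m$ onto $Y=V_l\setminus V_n$. So $\beta\cup\gamma$ is a renaming of $V_m\cup V_k$ onto $V_n\cup V_l$. Apply it to (1), whose free variables all belong to $m$:

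$$\begin{aligned}
\beta(R_{m,k})&=\bigl(\exists Y,Y':\ \beta(\theta_m)\wedge\gamma(\theta_k)\wedge\gamma(T_k)\wedge\mathsf{unch}(V_n\setminus V_l)\bigr)\\
&=\bigl(\exists Y,Y':\ \theta_n\wedge\theta_l\wedge T_l\wedge\mathsf{unch}(V_n\setminus V_l)\bigr)\;=\;R_{n,l}.
\end{aligned}$$

The second equality holds because $P$ and $\theta$ respect $B$. Every label of either space has a partner in the other, so the graph of $\beta$ is a bisimulation. **EndProof.**

**Corollary 1.** *If the propositions also respect $B$, then for every formula $f(m)$ and every $s\in\theta_m$: $H_m^\theta,s\models f(m)$ if, and only if, $H_n^\theta,\beta(s)\models f(n)$.*

**Proof:** Identify each state $s$ with $\beta(s)$. The two formulas are then evaluated over the same states, with the same set for each proposition and the same relation for each modality. **EndProof.**

This completes the proof of the main theorem. The calculation also gives the earlier result of [10], which supplies an invariant to which the theorem applies.

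**Corollary 2.** *If $P$ respects $B$, so does its strongest compositional invariant.*

**Proof:** Start from empty sets, and repeatedly replace each $\theta_m$ by $I_m$ together with the targets of all $R_{m,k}$. The stages increase, and their union is the strongest compositional invariant. The calculation above did not use invariance of $\theta$, so it shows by induction that each stage respects $B$. Hence the union does as well. **EndProof.**

### 4.2 From the Global Space to a Local Space

No symmetry is assumed in the rest of this section. Let $\Theta$ be the set of global states $g$ with $g[i]\in\theta_i$ for all $i$. As in the proofs of [11], we relate each $g\in\Theta$ to $g[m]$, and we call this relation the *restriction*.

**Theorem 2.** *The set $\Theta$ contains the initial states and is closed under steps. The restriction is a stuttering simulation from $G_m$ to $H_m^\theta$ that takes initial states to initial states.*

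**Proof:** The claims on initial states follow from $I_i\subseteq\theta_i$. Let $(g,g')$ be a $k$-step with $g\in\Theta$. If $k$ is $m$ or a neighbor of $m$, the step satisfies the body of (1), so $(g[m],g'[m])\in R_{m,k}$. Otherwise $g'[m]=g[m]$. In both cases $g'[m]\in\theta_m$, and since $m$ is arbitrary, $g'\in\Theta$.

A path labeled $\tau^*;k$ thus keeps the local state of $m$ fixed until its last step, and a single transition in $R_{m,k}$ matches it. **EndProof.**

The corresponding statement in [11] assumes unconditionally fair scheduling. The definitions mention only finite paths, so we do not need this assumption. When it is made, no computation ends in an infinite run of $\tau$ steps, because $m$ moves infinitely often.

**Corollary 3.** *If $f(m)$ is universal and $g\in\Theta$, then $H_m^\theta,g[m]\models f(m)$ implies $G_m,g\models f(m)$.*

**Proof:** Since $\Theta$ is closed under steps, we may take it as the state set of $G_m$. For $C\subseteq\theta_m$, let $\widehat C=\{g\in\Theta: g[m]\in C\}$. This operation commutes with complement and with arbitrary unions and intersections, and it takes the local meaning of a proposition to its global meaning. Writing $G$ and $H$ for the two spaces, Theorem 2 gives

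$$\mathsf E[\widehat C\,\mathsf U_a\,\widehat D]^{G}\ \subseteq\ \widehat{\mathsf E[C\,\mathsf U_a\,D]^{H}}.\tag{3}$$

The negation of $f(m)$ can be built from literals and variables using $\wedge$, $\vee$, $\mathsf E[\,\mathsf U\,]$, $\mu$ and $\nu$, all of which are monotone. We claim that each such formula $\psi$ satisfies $\psi^G\subseteq\widehat{\psi^H}$, where a variable that denotes $C$ in $H$ denotes $\widehat C$ in $G$.

The proof is by induction on $\psi$. Literals, variables and Boolean operators are immediate, and the modal case follows from (3) and monotonicity. For a fixpoint, the inclusion holds at each ordinal stage of the iteration. It holds at the start, passes to successor stages by the hypothesis on the body and monotonicity, and passes to limits by the commutation above. Taking $\psi=\neg f(m)$ gives the result. **EndProof.**

### 4.3 Outward-Facing Interaction

A neighbor $k$ is *outward-facing* toward $m$ [11] if agreement on $V_m\cap V_k$ is a stuttering bisimulation on $H_k^\theta$, with propositions ignored. This depends on which steps count as silent, which [11] leaves implicit. The proof below works under either of two conventions.

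- Under the first, the labels are those of Section 3.2, and no step of a neighbor is silent.
- Under the second, a step of a neighbor $k$ that leaves $V_m\cap V_k$ unchanged is silent. It is labeled $\tau$ in $G_m$, in $H_m^\theta$ and in $H_k^\theta$.

In $H_m^\theta$, the second convention relabels exactly the self-loops of neighbors, so the results above remain valid. Under either convention, the definition gives the property used in [11]:

**(OF)** Let $u,v\in\theta_k$ agree on $V_m\cap V_k$, and let $(u,u')$ be a non-silent step of $P_k$. Then $P_k$ has a run from $v$, made of silent steps followed by one non-silent step, whose last state agrees with $u'$ on $V_m\cap V_k$.

**Theorem 3.** *If every neighbor of $m$ is outward-facing toward $m$, the restriction is a stuttering bisimulation between $G_m$ and $H_m^\theta$.*

**Proof:** One direction is Theorem 2. For the other, any $\tau$ transition of $H_m^\theta$ is a self-loop. So it suffices to match a non-silent transition $(s,s')\in R_{m,k}$ from each $g\in\Theta$ with $g[m]=s$. If $k=m$, take the same step from $g$.

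Otherwise, (1) provides a non-silent step $(u,u')$ of $P_k$, with $u\in\theta_k$, that agrees with $(s,s')$ on $V_m\cap V_k$. Apply (OF) with $v=g[k]$, and execute the resulting run from $g$. The variables in $V_m\setminus V_k$ never change, just as in $(s,s')$. Those in $V_m\cap V_k$ keep their values until the last step, which sets them as in $s'$. This is the required path. **EndProof.**

Initial states correspond in both directions exactly when each state in $I_m$ extends to a global initial state. This condition is implicit in [11] and is part of the model in [9]. The next corollary does not depend on it.

**Corollary 4.** *Under the hypothesis of Theorem 3, for every formula $f(m)$ and every $g\in\Theta$: $G_m,g\models f(m)$ if, and only if, $H_m^\theta,g[m]\models f(m)$.*

**Proof:** Theorem 3 makes (3) an equality. The induction for Corollary 3 then gives equality at every step, including negation. **EndProof.**

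## 5 The Balance Condition

Say that $k$ *points to* a neighbor $m$ if $Out(k)\cap In(m)\neq\emptyset$. The definition of balance printed in [11] differs from ours in two ways. It matches only the nodes that point to $m$ with nodes that point to $n$, and it omits the "onto" clause of (2).

The proof in [11], however, applies balance to an arbitrary neighbor. It also uses the fact that an edge is shared by $m$ and $k$ exactly when its image is shared by $n$ and $l$. These two uses amount to our definition, and the following examples show that neither can be given up. In both, the edges are Boolean and initially $0$, there are no internal variables, every $\theta_i$ is *true*, and propositions record the edge values.

**Example 1.** Let $m$ and $k$ have the single write-only edge $a$, and let $n$ have the single write-only edge $b$. Processes $P_m$ and $P_n$ only take steps that change nothing, while $P_k$ sets $a$ to $1$. No node points to another. Hence the similarity $a\mapsto b$ from $m$ to $n$, together with its inverse, meets the printed definition, and $P$ and $\theta$ respect it. Yet $H_m^\theta$ can move from $0$ to $1$ and $H_n^\theta$ cannot.

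**Example 2.** Take three pairs of twin nodes, with edge sets $\{a,b\}$, $\{a,c\}$ and $\{d,e\}$. All connections are read-write, so all neighbors point to each other. Every process sets both of its edges to $1$. Let $B$ consist of all similarities; $P$ and $\theta$ respect it.

Given $(m,\beta,n)\in B$ and a neighbor $k$ of $m$, let $l$ be the twin of $n$, and let $\gamma:V_k\to V_l$ be any bijection that agrees with $\beta$ on $V_m\cap V_k$. This meets the printed definition. Now take $m$ with edges $\{a,b\}$ and $n$ with edges $\{d,e\}$. Interference moves $H_m^\theta$ from $00$ to $10$, while the only successor of $00$ in $H_n^\theta$ is $11$.

**Edges with Two Ends.** If every edge is connected to at most two nodes, the "onto" clause is automatic. Match $k$ to $l$ under $\beta$, and match $l$ back to some $j$ under $\beta^{-1}$. Then

$$V_m\cap V_k\ \subseteq\ \beta^{-1}(V_n\cap V_l)\ \subseteq\ V_m\cap V_j .$$

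An edge of $m$ has at most one other end, so $j=k$ and both inclusions are equalities.

For such networks, the proof of Theorem 1 applies under the printed definition to the transitions of $m$ and of all nodes that point to it. If the edges are bidirectional, the two definitions coincide. If each edge has one writer and one reader, the remaining neighbors contribute only self-loops.

## 6 Discussion and Related Work

The results of Section 4 are due to Namjoshi and Trefler [10,11]. The bisimulation in [11] is already the graph of $\beta$, so the isomorphism is implicit there. The contribution here is its proof: once the transitions are written as (1), condition (2) says precisely that $\beta\cup\gamma$ is a renaming, and the theorem follows by substitution. Our proofs of Theorems 2 and 3 follow the plan of [11], shortened by the use of (1). The fixpoint induction in Corollary 3 is standard.

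The ingredients have a long history. Non-interference is due to Owicki and Gries [12], and its fixpoint computation appears in the thread-modular method of Flanagan and Qadeer [6]. Namjoshi [9] writes the constraints on a compositional invariant as existential projections, and formula (1) is the analogue for transitions. Global symmetry reduction [3,5] rests on the fact that a renaming which preserves a program also preserves its state graph. We apply that fact to two nodes at a time.

Groupoids and balance come from the work of Golubitsky and Stewart [7] on coupled dynamical systems, which DeVille and Lerman [4] recast in terms of graph fibrations. Local symmetry has also been applied to first-order protocol verification [1] and to synthesis [13].

## References

1. Ashmore, R., Gurfinkel, A., Trefler, R.: Local reasoning for parameterized first order protocols. arXiv:1903.03218 (2019)
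2. Browne, M.C., Clarke, E.M., Grumberg, O.: Characterizing finite Kripke structures in propositional temporal logic. Theor. Comput. Sci. 59 (1988)
3. Clarke, E.M., Filkorn, T., Jha, S.: Exploiting symmetry in temporal logic model checking. In: CAV (1993)
4. DeVille, L., Lerman, E.: Modular dynamical systems on networks. arXiv:1303.3907 (2013)
5. Emerson, E.A., Sistla, A.P.: Symmetry and model checking. Formal Methods Syst. Des. 9 (1996)
6. Flanagan, C., Qadeer, S.: Thread-modular model checking. In: SPIN (2003)
7. Golubitsky, M., Stewart, I.: Nonlinear dynamics of networks: the groupoid formalism. Bull. Amer. Math. Soc. 43 (2006)
8. Kozen, D.: Results on the propositional μ-calculus. Theor. Comput. Sci. 27 (1983)
9. Namjoshi, K.S.: Model checking in bits and pieces. arXiv:1309.5151 (2013)
10. Namjoshi, K.S., Trefler, R.J.: Local symmetry and compositional verification. In: VMCAI (2012)
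11. Namjoshi, K.S., Trefler, R.J.: Symmetry reduction for the local mu-calculus. In: TACAS (2018). arXiv:1903.10405
12. Owicki, S., Gries, D.: Verifying properties of parallel programs: an axiomatic approach. Commun. ACM 19 (1976)
13. Zhang, R., Trefler, R., Namjoshi, K.: Synthesizing locally symmetric parameterized protocols from temporal specifications. In: FMCAD, pp. 235–244 (2022)
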